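# Rigid parts of dense frameworks: the exponent 4/3 and a polynomial lower bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** How many edges can a planar framework on $n$ points, no three collinear, have without containing a rigid subframework on three or more vertices? Raz and Solymosi showed that the answer lies between $n\log n$ and $n^{3/2+o(1)}$, and asked whether their upper bound is tight. We show that neither exponent is correct: the answer lies between $n^{1+\delta}$ and $n^{4/3+o(1)}$, for an absolute $\delta>0$. In the Lorentzian plane we determine the exponent exactly: it is $4/3$. The constructions use the flip of motion factorizations from Li, Schicho and Schröcker's proof of Kempe's theorem for rational space curves.

## 1. Introduction

Let $q$ be one of the quadratic forms $x^2+y^2$ (the *Euclidean plane*) or $xy$ (the *Lorentzian plane*). A *framework* is a finite graph whose vertices are placed in $\mathbb R^2$. A *subframework* is a subgraph with the same placement.

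A framework is *rigid* if every sufficiently close placement that preserves $q(v-w)$ for all edges $vw$ preserves it for all pairs of vertices. It is in *general position* if no three vertices are collinear and $q(v-w)\neq0$ for distinct vertices. In the Euclidean plane, the last condition just says that the points are distinct.

Let $f(n)$ be the largest number of edges in an $n$-vertex Euclidean framework in general position with no rigid subframework on three or more vertices. Let $f_L(n)$ be its Lorentzian analogue.

### Previous results

Raz and Solymosi [13] proved
$$\Omega(n\log n)\le f(n)\le n^{3/2}(\log n)^{O(1)}.$$
Their lower bound is a hypercube. Their upper bound uses the Guth–Katz theorem on lines in space, with an extension by Kollár. They left open whether it is tight.

Pach, Raz and Solymosi [12] record the same two bounds as the state of the art. Their *Rigidity Conjecture* says that order $n^{7/6}$ edges force a rigid subframework, and they showed that it would improve the unit distance bound. A power saving for unit distances has since been obtained by another route [11]. I know of no improvement to either bound on $f(n)$.

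### New results

**Theorem 1.** For every $\varepsilon>0$ there is a constant $C$ such that the following holds in both planes, for all $h\ge3$. An $n$-vertex framework in general position with no rigid subframework on $h$ or more vertices has at most $Ch^{2/3}n^{4/3+\varepsilon}$ edges.

**Theorem 2.** There is an absolute $\delta>0$ such that $f(n)\ge n^{1+\delta}$ for all large $n$.

**Theorem 3.** $f_L(n)=\Omega(n^{4/3})$.

Together these give
$$n^{1+\delta}\le f(n)\le n^{4/3+o(1)},\qquad f_L(n)=n^{4/3+o(1)}.$$
Theorem 1 answers the question of Raz and Solymosi in the negative. Theorem 2 shows that no near-linear number of edges forces a rigid part. Theorem 3 shows that any improvement of the Euclidean exponent $4/3$ must use the signature of $q$.

The Rigidity Conjecture, as worded in [12, Conjecture 7], replaces general position by a weaker hypothesis: no vertex has all its neighbours on one line. In that form it fails for an elementary reason.

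**Proposition 4.** For $n=4m\ge8$ there is a Euclidean framework on $n$ distinct points, with more than $n^2/8$ edges, in which no vertex has all its neighbours on a line and no subframework on three or more vertices is rigid.

This also affects the restatement of the Raz–Solymosi theorem in [12, Theorem 5]. It does not affect the theorem of [13], or the case of unit edges used in [12].

**What remains open.** I do not determine the Euclidean exponent, and I do not decide the Rigidity Conjecture in general position. Lemma 5 shows how strong that conjecture is. It would imply that $n$ points with distinct $x$-coordinates and distinct $y$-coordinates span only $O(n^{7/6})$ Lorentzian unit distances.

### Method

Li, Schicho and Schröcker [9] factor a rational motion into rotations driven by one common parameter. A product of two such rotations generally has a second factorization, which they call the *Bennett flip*. The two factorizations close up to a movable four-bar linkage. In the plane this linkage is an antiparallelogram [6]. Because the parameter is shared, such linkages can be glued together without losing mobility.

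In [9] the linkages are glued along a path. We glue them along all edges of a dense graph. The compatibility condition turns out to be a single incidence equation, for which arithmetic supplies many solutions.

The upper bound uses the geometric move that exchanges a parallelogram and an antiparallelogram: reflecting a joint in the line through two of its neighbours. We show that a framework with too many edges would produce too many reflected points in a finite fibre of an algebraic map.

## 2. Dense frameworks from flips

### 2.1 The Euclidean flip

Identify the Euclidean plane with $\mathbb C$. For real $x$ and $t$, put
$$u_x(t)=\frac{t-x+i}{t-x-i},\qquad\text{so that }|u_x(t)|=1.$$
If $s=x-x'\ne0$, then
$$(u_x-1)(\bar u_{x'}-1)=\frac4{(t-x-i)(t-x'+i)}=\frac{2i}{s}\,(1-u_x\bar u_{x'}).$$
Rearranging gives
$$u_x+\bar u_{x'}-1+\frac{2i}s=\Bigl(1+\frac{2i}s\Bigr)u_x\bar u_{x'}.\tag{1}$$

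This identity is a flip. Write $\mathrm{Rot}(c,u)$ for the rotation $\zeta\mapsto c+u(\zeta-c)$. When $(x-x')(y-y')=1$, identity (1) says precisely that
$$\mathrm{Rot}(2iy,u_x)\circ \mathrm{Rot}(1+2iy,\bar u_{x'})=\mathrm{Rot}(1+2iy',\bar u_{x'})\circ \mathrm{Rot}(2iy',u_x).$$
The first factor on the left depends only on $(x,y)$, and the first factor on the right only on $(x',y')$. One rotating arm can therefore take part in many flips.

**Lemma 5.** Let $P,Q\subset\mathbb R^2$ be finite sets, each having distinct $x$-coordinates and distinct $y$-coordinates. Form a bipartite graph on $P\sqcup Q$ by joining $(x,y)\in P$ to $(x',y')\in Q$ when
$$(x-x')(y-y')=1.$$
This graph has a Euclidean placement in general position with no rigid subframework on three or more vertices.

*Proof.* At time $t$, place $v=(x,y)\in P$ and $w=(x',y')\in Q$ at
$$z_v=2iy+u_x(t),\qquad z_w=1+2iy'-\bar u_{x'}(t).$$
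By (1), an edge has the constant length $|1+2i/(x-x')|$. The formula for $Q$ is the mirror image of the formula for $P$ under $z\mapsto1-\bar z$. So statements about vertices on one side need only be checked for $P$.

*Two vertices on the same side have nonconstant distance.* Their squared distance is the rational function
$$\bigl(u_{x_1}-u_{x_2}+2i(y_1-y_2)\bigr)\bigl(u_{x_1}^{-1}-u_{x_2}^{-1}-2i(y_1-y_2)\bigr).$$
Put $s=x_1-x_2$. At $t=x_1-i$ the second factor has a pole, while the first has real part $-s^2/(s^2+4)\neq0$. So the product has a pole and is not constant.

*No three vertices are collinear for all $t$.* As $t\to\infty$ we have $z_v\to1+2iy$ and $z_w\to2iy'$. These limits are distinct points on two parallel lines, which settles triples meeting both sides.

For a vertex of $P$, with $\tau=t-x$,
$$z_v=1-\frac2{\tau^2+1}+2i\Bigl(y+\frac{\tau}{\tau^2+1}\Bigr).$$
Suppose three vertices of $P$ are always collinear. At $t=(x_1+x_2)/2$, the first two have equal real parts and the third has a different real part. So the first two coincide at that time, which means
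$$y_1-y_2=\psi(x_1-x_2),\qquad \psi(s)=\frac{4s}{s^2+4}.$$
The same holds for the other two pairs. Hence $\psi(a)+\psi(b)=\psi(a+b)$ for some real $a,b$ with $ab(a+b)\neq0$. Clearing denominators gives $a^2+ab+b^2+12=0$, which is impossible.

The placement is therefore in general position at all but finitely many times. Fix such a time. Any three vertices include two on the same side, and their distance changes under the motion. So no subframework on three or more vertices is rigid. ∎

### 2.2 Proof of Theorem 3

Lorentzian rotations multiply the two coordinates by reciprocal factors. We use the factors $(t-a)^{-1}$ and $t-a$. The compatibility condition then becomes point–line incidence.

Take $\lfloor n/2\rfloor$ points $(a,b)$ and $\lceil n/2\rceil$ lines $y=cx+d$ with $\Omega(n^{4/3})$ incidences, as in the standard grid example for the Szemerédi–Trotter theorem [16]. After a generic projective transformation, the numbers $a$ are distinct and the slopes $c$ are distinct. Then apply a generic shear $b\mapsto b+\kappa a$, $c\mapsto c+\kappa$. It preserves incidences and makes every $a$ different from every $c$.

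At time $t$, place the vertices of the incidence graph as follows:
$$\text{point }(a,b)\ \text{ at }\ \Bigl(\frac1{t-a},\ t^2-at+b\Bigr),\qquad \text{line }(c,d)\ \text{ at }\ \Bigl(\frac1{t-c},\ ct+d\Bigr).$$
If $b=ca+d$, the difference of these two positions is
$$\Bigl(\frac{a-c}{(t-a)(t-c)},\ (t-a)(t-c)\Bigr).$$
So $q$ has the constant value $a-c$ on this edge.

For any two vertices, the value of $q$ on their difference is a nonzero rational function of $t$. For two vertices on the same side it tends to $0$ as $t\to\infty$, so it is nonconstant.

Three positions $(X_j,Y_j)$ are collinear when
$$(X_2-X_1)(Y_3-Y_1)-(X_3-X_1)(Y_2-Y_1)$$
vanishes. We check that this function of $t$ is never identically zero.

- If vertices 1 and 2 are on one side and vertex 3 is on the other, the first product has a nonzero limit as $t\to\infty$, and the second tends to zero.
- For three points, the residue at $a_1$ is $\pm\bigl(b_2-b_3-a_1(a_2-a_3)\bigr)$.
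- For three lines, the residue at $c_1$ is $\pm\bigl(d_2-d_3+c_1(c_2-c_3)\bigr)$.

Both residues are nonconstant affine functions of $\kappa$, so they are nonzero for a generic shear.

Thus the framework is in general position at all but finitely many times. As in Lemma 5, no subframework on three or more vertices is rigid. ∎

### 2.3 Proof of Proposition 4

Dixon's mechanism [5] is the complete bipartite framework on the points $(\sqrt{a^2+t},0)$ and $(0,\sqrt{b^2-t})$, where $a,b\in\{1,\dots,m\}$. Its edge lengths do not depend on $t$.

Take this framework at $t=0$ together with its translate by $z=(\frac12,\frac12)$, and join corresponding vertices. There are $4m$ vertices and $2m^2+2m$ edges. Each vertex has $m\ge2$ neighbours on a line and one neighbour off that line.

Varying $t$ and rotating $z$ both preserve all edge lengths. A rigid subframework on three or more vertices is connected, so it contains a path of two edges. If the path lies in one copy, varying $t$ changes the distance between its ends. Otherwise rotating $z$ does. ∎

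## 3. Proof of Theorem 2

By Lemma 5, it suffices to prove the next lemma. We then take $P$ and $Q$ to be two copies of the set it provides, adding one generic point to $Q$ if $n$ is odd.

The use of number fields of growing degree and bounded root discriminant comes from the disproofs of the unit distance conjecture [10, 1, 14] and the real sum-product conjecture [2]. We need a version with distinct coordinates, so we give a full proof.

**Lemma 6.** There is $\delta_0>0$ such that, for all large $N$, some set of $N$ points with distinct $x$-coordinates and distinct $y$-coordinates has at least $\frac12N^{1+\delta_0}$ ordered pairs satisfying $(x-x')(y-y')=1$.

*Proof.* By Golod and Shafarevich [7], some real quadratic field has an infinite Hilbert 2-class field tower. The tower contains totally real fields $F$ of every degree $r=2,4,8,\dots$, with discriminant $\Delta^r$ for a fixed $\Delta$. Fix a prime $\ell$ unramified in the quadratic field. It is unramified in every $F$, so $\ell$ is not a square in $F$.

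**A lattice.** For $a,b\in\mathcal O_F$ and each embedding $\sigma:F\to\mathbb R$, put
$$x_\sigma=\sigma(a)+\sqrt\ell\,\sigma(b),\qquad y_\sigma=\sigma(a)-\sqrt\ell\,\sigma(b).$$
The vectors $(x_\sigma,y_\sigma)_\sigma$ form a lattice $\Lambda\subset\mathbb R^{2r}$ of covolume $A^{2r}$, where $A=(2\sqrt\ell\,\Delta)^{1/2}>1$.

For a nonzero lattice vector, $\nu=a^2-\ell b^2$ is a nonzero algebraic integer with $\sigma(\nu)=x_\sigma y_\sigma$. Hence
$$\prod_\sigma|x_\sigma y_\sigma|\ge1.\tag2$$
In particular, $\Lambda$ is 1-separated in the maximum norm. The same is true of $\mathcal O_F\subset\mathbb R^r$.

**Many vectors with the same $\nu$.** Let $L=\lceil192(2A^2+1)\rceil$. For each $m\in\{1,\dots,L\}^r$, consider the box
$$|x_\sigma|\le A^{1+2m_\sigma},\qquad |y_\sigma|\le A^{1-2m_\sigma}\qquad\text{for all }\sigma.$$
It has volume $2^{2r}A^{2r}$, so it contains a nonzero lattice vector by Minkowski's theorem.

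If one nonzero lattice vector lies in the boxes $m$ and $m'$, then (2) gives $\|m-m'\|_1\le r$. The number of $k\in\mathbb Z^r$ with $\|k\|_1\le r$ is at most $\sum_{k\in\mathbb Z^r}2^{r-\|k\|_1}=6^r$. So the boxes contain at least $(L/6)^r$ distinct nonzero lattice vectors.

All these vectors have $|\sigma(\nu)|\le A^2$ for every $\sigma$, which allows at most $(2A^2+1)^r$ values of $\nu$. Hence a set $S$ of at least $32^r$ of them share one value $\nu_0\neq0$. The set $S$ lies in $[-T,T]^{2r}$, where $T=A^{1+2L}$ is independent of $r$.

**The point set.** Let $U_0=\Lambda\cap[-T,T]^{2r}$ and $U=\Lambda\cap[-2T,2T]^{2r}$. By separation, $|U|\le(4T+1)^{2r}$.

Cut the larger cube into $16^r$ cubes of side $T$. Differences of lattice points in one such cube lie in $U_0$, so $|U|\le16^r|U_0|$. The pairs $(g+s,g)$ with $g\in U_0$ and $s\in S$ therefore give at least $32^r|U_0|\ge2^r|U|$ ordered pairs in $U$.

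Fix one embedding $\sigma$, and map $U$ to the plane by $(x_\sigma,\ y_\sigma/\sigma(\nu_0))$. Each coordinate is injective, because $\sqrt\ell\notin\sigma(F)$. Each of the pairs above satisfies $(x-x')(y-y')=1$.

Given $N$, let $r$ be the largest power of two with $(4T+1)^{2r}\le N$. Then $2^r\ge N^{\delta_0}$, where $\delta_0=\log2/(4\log(4T+1))$. Take $\lfloor N/|U|\rfloor$ generic translates of the planar set, and add generic points to reach $N$ points. This gives at least $2^rN/2$ pairs. ∎

## 4. Theorem 1: reduction to a statement about motions

From now on $q$ is either form. A *motion* is a finite set of real-analytic maps $v:I\to\mathbb R^2$, defined on an open interval $I$, whose values are in general position at every time. Two of its points $v,w$ are *locked* if $q(v(t)-w(t))$ is constant.

Call a graph on the points of a motion *loose* if adjacent vertices are locked, but no two distinct neighbours of a vertex are locked. Subgraphs of loose graphs are loose.

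**Proposition 7.** For every $\beta>4/3$ there is $C_0$ such that every loose graph on $n$ vertices has at most $C_0n^\beta$ edges.

We prove this in Section 5.

*Proof of Theorem 1 from Proposition 7.* We may assume $\varepsilon<2/3$. Put $\alpha=4/3+\varepsilon$ and $\beta=4/3+\varepsilon/2$. We show by induction on $n$ that there are at most $Kn^\alpha$ edges, where $K=\max(h^{2/3},K_0)$ and $K_0$ depends only on $\varepsilon$. For $n<h$ this follows from $n^2\le h^{2/3}n^{4/3}$.

Let $n\ge h$. The framework is not rigid. By the analytic curve selection lemma [3, Proposition 8.1.13], it lies on a real-analytic path of placements in which all edges are locked and some pair is not. After shrinking the time interval, this path is a motion.

**Bodies.** For a locked pair $u,v$, define its *body* to consist of $u$, $v$ and all vertices locked to both.

Any two vertices of a body are locked. To see this, put $\xi=v-u$. Let $J(x,y)=(-y,x)$ in the Euclidean case and $J(x,y)=(x,-y)$ in the Lorentzian case. Then $\xi,J\xi$ is a $q$-orthogonal basis, and $q(J\xi)=\pm q(\xi)$ is a nonzero constant. If $w=u+a\xi+bJ\xi$ is locked to $u$ and $v$, then $a$ and $b^2$ are constant. By continuity, so is $b$. Thus all vertices of the body have constant coordinates in this basis, which proves the claim.

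It follows that every locked pair lies in exactly one body, and that a vertex outside a body has at most one neighbour in it. Since some pair is not locked, every body is a proper subset of the vertices.

**Counting bodies.** For $2\le m\le n$, let $N_m$ be the number of bodies with size in $[m,2m)$. Sample each vertex independently with probability $1/m$. Each such body has exactly two sampled vertices with probability at least
$$\binom m2m^{-2}(1-1/m)^{2m}\ge\frac1{64}.$$
Whenever this happens, join those two vertices.

The resulting graph is loose, since two locked neighbours of a vertex would give three sampled vertices in one of these bodies. The sample size $N$ satisfies $\mathbb EN^\beta\le(\mathbb EN^2)^{\beta/2}\le2(n/m)^\beta$. So Proposition 7 gives
$$N_m\le128\,C_0(n/m)^\beta.$$
Summing over powers of two, we can fix a small $\gamma=\gamma(\varepsilon)\in(0,1)$ such that
$$\sum_{\text{bodies }B:\ |B|\le\gamma n}|B|^\alpha\le O_\varepsilon(\gamma^{\alpha-\beta})\,n^\alpha\le n^\alpha.\tag3$$

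**The induction step.** If all bodies have size at most $\gamma n$, apply the induction hypothesis to each body and use (3).

Otherwise some body has size $b$ with $\gamma n<b<n$. Applying the induction hypothesis to this body and to its complement bounds the number of edges by
$$Kb^\alpha+K(n-b)^\alpha+(n-b).$$
We have
$$n^\alpha-b^\alpha-(n-b)^\alpha\ge(n-b)\,n^{\alpha-1}\bigl(1-(1-\gamma)^{\alpha-1}\bigr).$$
So $K_0=\bigl(1-(1-\gamma)^{\alpha-1}\bigr)^{-1}$ closes the induction. ∎

## 5. Proof of Proposition 7

### 5.1 Standard tools

Varieties are complex and affine. An algebraic set has *complexity at most $D$* if it is defined by polynomials of degree at most $D$. In a fixed ambient dimension, we use the following standard uniformity facts; see [4, Section 3 and Appendix A] and [15, Section 4].

- A set of bounded complexity has boundedly many irreducible components, each of bounded degree and complexity.
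- The closures of its coordinate projections, and its singular locus, have bounded complexity.
- For a dominant projection between irreducible varieties of bounded complexity, generic smoothness and the generic fibre dimension hold outside proper algebraic subsets of bounded complexity.

We also use polynomial partitioning in the following form.

**Partitioning.** Let $X\subset\mathbb C^N$ be irreducible of dimension $m\ge1$. Let $S\subset X\cap\mathbb R^N$ be finite, and let $R\ge1$. There is a real polynomial $g$ of degree $O(R^{1/m})$, not identically zero on $X$, such that $\mathbb R^N\setminus\{g=0\}$ is divided into $O(R)$ cells with the following properties.

- Each cell contains at most $|S|/R$ points of $S$.
- An algebraic set of dimension $a$ and bounded complexity meets $O(R^{a/m})$ cells.

The implied constants do not depend on $S$ or $R$.

To obtain this statement, choose a real linear map to $\mathbb C^m$ that is dominant on $X$ and injective on $S$. Apply the Guth–Katz partition [8, Theorem 4.1] to the image of $S$ in $\mathbb R^m$, and pull back the polynomial and the cells. The last property follows from [15, Theorem A.2]: the real points of such an algebraic set at which $g\neq0$ form $O((\deg g)^a)$ connected components.

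### 5.2 The two positions of a joint

Extend $q$ to $\mathbb C^2$. Let $w,w'\in\mathbb C^2$, put $\xi=w'-w$, and assume $d=q(\xi)\ne0$. Choose $\xi^\perp$ orthogonal to $\xi$ with $q(\xi^\perp)=-d$. The solutions of $q(x-w)=\lambda$ and $q(x-w')=\lambda'$ are
$$x=w+\frac{(d+\lambda-\lambda')\xi+\rho\,\xi^\perp}{2d},\qquad \rho^2=\Delta_d(\lambda,\lambda'),\tag4$$
where
$$\Delta_d(\lambda,\lambda')=d^2-2d(\lambda+\lambda')+(\lambda-\lambda')^2.$$
There are at most two solutions. Changing the sign of $\rho$ reflects $x$ in the line $ww'$.

**Lemma 8.** For every $D$ there is $M$ with the following property. Let $\Gamma$ be an irreducible affine curve of degree at most $D$. Let $\lambda,\lambda'$ be polynomials of degree at most two, neither identically zero on $\Gamma$ and not both constant on $\Gamma$. Then $\Delta_d(\lambda,\lambda')$ is a square in the function field $\mathbb C(\Gamma)$ for at most $M$ values $d\in\mathbb C$.

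*Proof.* Work on the smooth projective curve with function field $\mathbb C(\Gamma)(\sqrt{\lambda\lambda'})$. There
$$\Delta_d=(d-p_+)(d-p_-),\qquad p_\pm=\lambda+\lambda'\pm2\sqrt{\lambda\lambda'}.$$
By the hypotheses, $p_+-p_-$ is not identically zero, and at least one of $p_\pm$ is nonconstant. Say $p_+$ is.

The genus of $\Gamma$ and the degrees of $\lambda,\lambda'$ on $\Gamma$ are bounded in terms of $D$. So are the degrees of $p_\pm$. By Riemann–Hurwitz, the genus of the new curve and the number of critical values of $p_+$ are bounded as well.

Exclude these critical values. Also exclude the values of $p_+$ at the zeros and poles of $p_+-p_-$. For any remaining $d$, at a point where $p_+=d$, the factor $d-p_+$ has a simple zero and $d-p_-$ is finite and nonzero. So $\Delta_d$ has a simple zero and is not a square. ∎

### 5.3 The main argument

Suppose Proposition 7 fails for some $\beta>4/3$. Fix $\theta\in(\frac12,1)$ with
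$$(2-\theta)\beta>2.\tag5$$

Every graph has a bipartite subgraph with at least half its edges. So there are loose bipartite graphs $H_j$, with $n_j$ vertices and $e_j$ edges, such that $e_j/n_j^\beta\to\infty$. Replace each by a subgraph that maximizes this ratio. Then
$$\text{every subgraph of $H_j$ on $n'$ vertices has at most }e_j(n'/n_j)^\beta\text{ edges.}\tag6$$
Note that $n_j\to\infty$ and $n_j=o(e_j)$.

We write edges as $vw$, with $v$ on the left side and $w$ on the right. "Bounded" means bounded independently of $j$. "Almost all edges" means all but $o(e_j)$.

For each $j$, choose times $t_1,t_2,\dots$ such that, for every unlocked pair $w,w'$, the numbers $q(w(t_i)-w'(t_i))$ are pairwise distinct. This is possible because a nonconstant analytic function has discrete level sets. Write $v_i=v(t_i)$ and $v^k=(v_1,\dots,v_k)\in\mathbb R^{2k}$. At *level $k$*, we identify an edge $vw$ with the point $(v^k,w^k)$ of
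$$W_k=\{(x,y)\in(\mathbb C^2)^k\times(\mathbb C^2)^k:\ q(x_1-y_1)=\dots=q(x_k-y_k)\}.$$

#### Step 1. Varieties on which the edges are generic

We construct infinite index sets $J_1\supseteq J_2\supseteq\cdots$. For $j\in J_k$ we construct a subgraph $H_j^k\subseteq H_j^{k-1}$, where $H_j^0=H_j$, and an irreducible variety $E_j^k\subseteq W_k$. For each fixed $k$ they will satisfy:

1. $H_j^k$ has at least $\eta_ke_j$ edges, for some $\eta_k>0$.
2. $E_j^k$ has bounded complexity, has dimension independent of $j$, and contains all edges of $H_j^k$.
3. Proper algebraic subsets of $E_j^k$ of bounded complexity contain only $o(e_j)$ edges of $H_j^k$, uniformly for each bound on the complexity.

Given level $k-1$, properties 1 and 2 can be achieved with an irreducible component of $W_k$. Among all choices of index set, subgraphs and varieties satisfying 1 and 2, take one of least dimension. If 3 failed, we could pass to a subsequence and to irreducible components of the offending subsets. That would give a choice of smaller dimension. So 3 holds.

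From now on we suppress $j$ on varieties, and take $j$ large in the index set of the highest level under discussion.

For $l>k$, the projection to the first $k$ times maps $E^l$ dominantly to $E^k$. Indeed, the part of $E^l$ that maps into $E^k$ contains all edges of $H_j^l$, so by property 3 at level $l$ it is all of $E^l$. The closure of the image contains at least $\eta_le_j$ edges of $H_j^k$, so by property 3 at level $k$ it is all of $E^k$.

Let $X^k$ and $Y^k$ be the closures of the projections of $E^k$ to the left and right factors. Define
$$m_k=\dim X^k,\qquad a_k=\dim E^k-\dim Y^k,\qquad F^k(y)=\{x:(x,y)\in E^k\}\subseteq X^k.$$
When choosing $J_k$, we also arrange that $\dim X^k$ and $\dim Y^k$ do not depend on $j$. Both are positive, since otherwise all edges of $H_j^k$ would share a vertex.

Every component of a fibre $F^k(y)$ has dimension at least $a_k$, with equality for generic $y\in Y^k$. The sequence $m_k$ is nondecreasing. Steps 2 and 3 will show that
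$$a_k\le\theta m_k\quad\text{for all large }k.\tag7$$

#### Step 2. The case $m_k\to\infty$

For almost all edges $vw$ of $H_j^k$, the point $v^k$ is a smooth point of $X^k$. Since $n_j=o(e_j)$, two such edges $vw$ and $vw'$ share their left vertex. By smoothness,
$$\dim_{v^k}\bigl(F^k(w^k)\cap F^k(w'^k)\bigr)\ge2a_k-m_k.\tag8$$
On this intersection, consider the two functions
$$\lambda(x)=q(x_1-w_1),\qquad\lambda'(x)=q(x_1-w'_1).\tag9$$
By the definition of $W_k$ and by (4), their values determine every $x_i$ up to two choices. So the map $(\lambda,\lambda')$ has finite fibres, and the intersection has dimension at most two.

Thus $2a_k\le m_k+2$. This proves (7) when $m_k\to\infty$.

#### Step 3. The case of bounded $m_k$

Now $m_k=m$ for all large $k$. For such $k$ and for $l>k$, the projection $X^l\to X^k$ is locally biholomorphic at a generic point. It maps each fibre $F^l$ into a fibre $F^k$, so $a_l\le a_k$. We can therefore fix $k$ such that $(m_l,a_l)=(m,a)$ for all $l\ge k$.

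We show that $2a\le m$, which gives (7). Suppose instead that $2a>m$.

**Choice of a higher level.** Intersections $F^k(y)\cap F^k(y')$ have bounded complexity. So there is a constant $D$ such that, whenever one of them has positive dimension at a point, it contains an irreducible curve of degree at most $D$ through that point. Such a curve is obtained by cutting with hyperplanes through the point.

The constant $D$ depends only on level $k$. Let $M$ be given by Lemma 8, and only now choose
$$l=k+M+1.$$
For $k<i\le l$, let $Z_i$ be the closure of the projection of $X^l$ to the coordinates $(x_1,\dots,x_k,x_i)$. It is irreducible of dimension $m$ and maps dominantly to $X^k$.

**Good edges.** Call an edge $vw$ of $H_j^l$ *good* if:

- (a) $X^l$ and $X^k$ are smooth at $v^l$ and $v^k$, and the projection $X^l\to X^k$ is locally biholomorphic at $v^l$;
- (b) $F^k(w^k)$ is smooth of dimension $a$ at $v^k$;
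- (c) for each $k<i\le l$, the fibre of $Z_i\to X^k$ over $v^k$ is finite.

By property 3, almost all edges are good. The fibres in (c) have bounded complexity, and hence bounded size.

For a good edge $vw$, let $\varphi$ be the local inverse in (a). It depends only on $v$. The germ of $F^l(w^l)$ at $v^l$ has dimension at least $a$. It projects into the germ of $F^k(w^k)$ at $v^k$, which is smooth of dimension $a$. So it projects onto that germ. In other words,
$$\varphi(x)\in F^l(w^l)\quad\text{for all }x\in F^k(w^k)\text{ near }v^k.\tag{10}$$

**Claim.** Let $vw$ and $vw'$ be distinct good edges. Then for some $k<i\le l$, the reflection $v^*$ of $v_i$ in the line $w_iw'_i$ satisfies $(v^k,v^*)\in Z_i$.

*Proof of the claim.* By (8), there is an irreducible curve $\Gamma\subseteq F^k(w^k)\cap F^k(w'^k)$ of degree at most $D$ through $v^k$. The functions $\lambda,\lambda'$ of (9) are nonzero at $v^k$, by general position. They are not both constant on $\Gamma$, because $(\lambda,\lambda')$ has finite fibres.

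Since $H_j$ is loose, $w$ and $w'$ are not locked. So the $M+1$ numbers $d_i=q(w_i-w_i')$, for $k<i\le l$, are distinct. By Lemma 8, there is an $i$ for which $\Delta_{d_i}(\lambda,\lambda')$ is not a square in $\mathbb C(\Gamma)$. The double cover
$$\Gamma'=\{(x,\rho):x\in\Gamma,\ \rho^2=\Delta_{d_i}(\lambda(x),\lambda'(x))\}$$
is then an irreducible curve.

Formula (4), applied to $w_i$ and $w_i'$, assigns a point $x_i\in\mathbb C^2$ to each $(x,\rho)\in\Gamma'$. This defines a polynomial map $(x,\rho)\mapsto(x,x_i)$.

Apply (10) to both edges. For every $x\in\Gamma$ near $v^k$, it shows that the point $(x,\varphi(x)_i)\in Z_i$ is the image of a point of $\Gamma'$. So infinitely many points of $\Gamma'$ map into $Z_i$. By irreducibility, all of $\Gamma'$ does. The points of $\Gamma'$ over $v^k$ map to $(v^k,v_i)$ and $(v^k,v^*)$. This proves the claim.

**The contradiction.** By general position, $v_i$ is not on the line $w_iw_i'$. So $v^*\ne v_i$, and this line is the $q$-perpendicular bisector of $v_i$ and $v^*$. The line contains no third vertex. Hence, for fixed $v$, the pair $(i,v^*)$ determines $\{w,w'\}$.

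By (c), there are only boundedly many possible pairs $(i,v^*)$. So every left vertex lies on boundedly many good edges. There are then $O(n_j)=o(e_j)$ good edges in total, contradicting property 1. This proves (7).

#### Step 4. Partitioning both sides

Steps 2 and 3 apply equally with left and right exchanged. Fix a level $k$ at which (7) and its mirror statement both hold.

Discard $o(e_j)$ edges of $H_j^k$. We may then assume that the neighbours of each right vertex lie in an algebraic set of bounded complexity and dimension at most $\theta\dim X^k$. Likewise, the neighbours of each left vertex lie in such a set of dimension at most $\theta\dim Y^k$.

Following [15], we partition with polynomials of bounded degree. Let $R$ be a large constant, and write $n=n_j$. The $O(\cdot)$ constants below depend on neither $R$ nor $j$.

*First partition.* Partition the left vertices in $X^k$ into $O(R)$ cells, each containing at most $n/R$ of them. Each right vertex has neighbours in $O(R^\theta)$ cells.

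For each cell, list the right vertices that have a neighbour in it. The lists have total length $O(nR^\theta)$. Cut them into blocks of size at most $nR^{\theta-1}$. This gives $O(R)$ bipartite subgraphs, each with at most $n/R$ left vertices and at most $nR^{\theta-1}$ right vertices.

*Second partition.* In each of these subgraphs, partition the right vertices in $Y^k$ into $O(R)$ cells, each containing at most $nR^{\theta-2}$ of them. The corresponding lists of left vertices have total length $O(nR^{\theta-1})$. Cut them into blocks of size at most $nR^{\theta-2}$.

Altogether we obtain $O(R^2)$ subgraphs, each on at most $2nR^{\theta-2}$ vertices. They cover all remaining edges, except those with an endpoint on the zero set of one of the $O(R)$ partitioning polynomials. These polynomials have bounded degree, and none vanishes identically on $E^k$. By property 3, there are only $o(e_j)$ such edges.

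By property 1 and (6),
$$\eta_ke_j\le O\bigl(R^{\,2-(2-\theta)\beta}\bigr)\,e_j+o(e_j).$$
The exponent of $R$ is negative by (5). Choosing $R$ large and then letting $j\to\infty$ gives a contradiction. This proves Proposition 7, and with it Theorem 1. ∎
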